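# Hochschild cohomology of D-brane categories for general Landau-Ginzburg models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complex manifold with trivial canonical bundle and $W$ a holomorphic function on $X$ with compact critical locus. Kapustin and Rozansky proposed that the closed sector of a topological string is the Hochschild cohomology of its category of D-branes. We determine exactly when this holds for the B-type model of $(X,W)$: the closed-open map is bijective if and only if the reduced critical locus is Moishezon. The same condition is equivalent to injectivity of that map, to smoothness of the D-brane category and to the existence of a generator. Neither algebraicity nor a Kähler condition is imposed on $X$.

## Introduction

General B-type Landau-Ginzburg models were described in [BDLT], and Doryn and Lazaroiu [DL] proved that their bulk and boundary traces are non-degenerate. Here we use this duality to decide when the boundary sector determines the bulk sector.

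By a *Landau-Ginzburg pair* (LG pair) we mean a paracompact complex manifold $X$ of dimension $d$ with a holomorphic volume form $\Omega$, together with a holomorphic function $W$ whose critical set $Z$ is compact. We allow $X$ to be compact with $W=0$. The finitely many critical values can be treated one at a time, so we assume that $W|_Z=0$. We give $Z$ its reduced structure. It is called *Moishezon* if every irreducible component $T$ carries $\dim T$ algebraically independent meromorphic functions.

The *bulk space* $\mathrm{HPV}(X,W)$ is the cohomology of
$$\mathrm{PV}(X)=\bigoplus_{i,j}\mathcal A^{0,i}(X,\wedge^jTX),\qquad \delta_W=\bar\partial-\mathbf i\,\partial W\lrcorner ,$$
graded modulo 2.

The boundary sector of [BDLT, DL] is the dg-category $\mathrm{DF}(X,W)$ of *holomorphic factorizations*. These are $\mathbb Z_2$-graded holomorphic vector bundles with an odd holomorphic endomorphism whose square is $W$. A complex manifold may have very few vector bundles, so we also admit objects that are holomorphic factorizations only locally and up to homotopy. This gives the *D-brane category* $\mathcal B=\mathcal B(X,W)$ of Section 2. Up to quasi-equivalence, it contains $\mathrm{DF}(X,W)$ as a full subcategory.

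Bulk states are the endomorphisms of the diagonal brane. Every full subcategory $\mathcal C\subset\mathcal B$ therefore has a *closed-open map*
$$\mathrm{CO}_{\mathcal C}:\mathrm{HPV}(X,W)\longrightarrow \mathrm{HH}^*(\mathcal C),$$
constructed in Section 3. The proposal of [KR] (see also [Co]) predicts that this map is bijective once all branes are included. Our main result is:

**Theorem A.** *The following are equivalent for any LG pair $(X,W)$:*

*(a) $Z$ is Moishezon.*

*(b) $\mathrm{CO}_{\mathcal B}$ is bijective.*

*(c) $\mathrm{CO}_{\mathcal B}$ is injective.*

*(d) $\mathcal B$ is a smooth and proper $\mathbb Z_2$-graded dg-category.*

*(e) $\mathcal B$ is split-generated by a single brane.*

The next statement covers every smaller choice of branes, including $\mathrm{DF}(X,W)$.

**Theorem B.** *Let $\mathcal C\subset\mathcal B$ be a full subcategory. Then $\mathrm{CO}_{\mathcal C}$ is injective if and only if it is bijective. This happens if and only if $Z$ is Moishezon and $\mathcal C$ split-generates $\mathcal B$.*

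Two examples illustrate the condition.

1. Let $S$ be a non-projective K3 surface or complex torus, and take $X=S\times\mathbb C$ and $W=z^2$. This pair is Kähler, but $Z=S$ is not Moishezon. Some non-zero bulk state has zero image in the Hochschild cohomology of every collection of branes.
2. Let $t:X\to\mathbb D$ be a family of K3 surfaces over a disc, with projective central fibre and non-algebraic very general fibre. Take $W=t^2$ (compare [Te]). No neighbourhood of $Z$ is an open subset of an algebraic variety. Nevertheless $\mathcal B$ is smooth and proper, with Hochschild cohomology $\mathrm{HPV}(X,W)$.

Necessity of the Moishezon condition comes from a description of what a single brane can detect. For a brane $G$ and $x\in Z$, the fibre $G_x$ is a dg-module over $\mathrm{End}(G)$. We write $G_x\simeq G_y$ for isomorphism in the derived category of this algebra.

**Theorem C.** *Let $T\subset Z$ be an irreducible closed analytic subset.*

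1. *For every brane $G$ there are countably many meromorphic functions $\varphi_\nu$ on $T$ with the following property. For $x,y$ outside a null set, $G_x\simeq G_y$ whenever $\varphi_\nu(x)=\varphi_\nu(y)$ for all $\nu$.*
2. *For every meromorphic function $\varphi$ on $T$ there is a brane $G$ with the following property. For $x,y$ outside a null set, $G_x\simeq G_y$ implies $\varphi(x)=\varphi(y)$.*

For algebraic $X$ and $W$, smoothness and the computation of Hochschild cohomology are due to Dyckerhoff [Dy] for isolated singularities, and to Lin–Pomerleano [LP] and Preygel [Pr] globally. Those proofs use compact generation of algebraic categories of quasi-coherent sheaves. The closest converse is the theorem of Toën and Vaquié [TV] that a compact complex manifold is Moishezon exactly when its perfect complexes form a saturated dg-category; see also [BV]. They recover the manifold inside a moduli space of simple objects. Point branes of an LG model are usually not simple, and we use rational invariants of fibre modules instead.

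Theorem B is modelled on Abouzaid's generation criterion for Fukaya categories [Ab]. Antweiler [An] studies *continuous* Hochschild cohomology in the analytic setting. That invariant uses a topology on the underlying algebras, whereas ours depends only on the abstract dg-category.

Our statements concern the closed-open map of graded vector spaces. We do not compare the cup product with the wedge product, nor do we decide when global holomorphic factorizations split-generate $\mathcal B$.

Section 1 collects some homological lemmas. Section 2 constructs the branes we need and extends the duality of [DL] to them. Section 3 treats the diagonal, and Section 4 proves Theorem C. Theorems A and B are proved in Section 5.

**Notations and conventions.** Complexes and dg-categories are $\mathbb C$-linear and, unless called bounded, $\mathbb Z_2$-graded. The symbol $\mathrm{Hom}$ denotes a morphism complex and $\mathrm{HHom}$ its cohomology.

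We write $\mathrm D(\mathcal C)$ for the derived category of right dg-modules [Ke] and $h_E=\mathrm{Hom}(-,E)$. For a set $\mathcal S$ of objects, $\langle\mathcal S\rangle$ is the thick subcategory generated by the modules $h_E$ with $E\in\mathcal S$. We say that $\mathcal S$ *split-generates* if $\langle\mathcal S\rangle$ contains all representable modules. A dg-category is *proper* if all its spaces $\mathrm{HHom}$ are finite-dimensional, and *smooth* if its diagonal bimodule is perfect. Its Hochschild cohomology consists of the derived endomorphisms of that bimodule.

Let $\mathcal A$ be the sheaf of smooth $(0,*)$-forms. It is flat over $\mathcal O$ [Ma]. Hence $N\mapsto N_{\mathcal A}:=\mathcal A\otimes_{\mathcal O}N$ is exact, and $(N_{\mathcal A},\bar\partial)$ resolves $N$ for every $\mathcal O$-module $N$.

## 1. Some results on $\mathbb Z_2$-graded complexes

**Lemma 1.1.** *Let $C=\bigoplus_{i=a}^bC_i$ be a complex with differential $\delta_0+\delta'$, where $\delta_0C_i\subset C_{i-1}$ and $\delta'C_i\subset\bigoplus_{j\ge i}C_j$. If $\delta_0$ is exact, then $C$ is acyclic.*

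*Proof.* The lowest component of a cocycle is $\delta_0$-closed, so it equals $\delta_0u$ for some $u$. Subtracting $(\delta_0+\delta')u$ raises the lowest index. The process terminates. ∎

**Lemma 1.2.** *Let $\mathcal K$ be a complex of fine sheaves on a manifold $U$ of real dimension $m$.*

1. *There is a natural convergent spectral sequence $H^p(U,\mathcal H(\mathcal K))\Rightarrow H\,\Gamma(U,\mathcal K)$ with $0\le p\le m$. The same holds with compact supports.*
2. *A composite of $m+1$ maps between such complexes, each zero on cohomology sheaves, is zero on $H\,\Gamma(U,-)$.*
3. *Suppose that $U$ is complex and $\mathcal H(\mathcal K)$ is coherent with compact support. Then $H\,\Gamma(U,\mathcal K)$ is finite-dimensional and equals $H\,\Gamma_c(U,\mathcal K)$. It is unchanged when $U$ shrinks around the support.*

*Proof.* Unwind $\mathcal K$ to a 2-periodic complex. The functors $\Gamma$ and $\Gamma_c$ have cohomological dimension at most $m$. Their derived functors are therefore computed termwise, even on unbounded complexes of fine sheaves. This gives (1). Each map in (2) raises the filtration by $p$. Part (3) follows from (1) and the Cartan–Serre finiteness theorem. ∎

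**Lemma 1.3.** *If $C,C'$ are complexes of nuclear Fréchet spaces with finite-dimensional cohomology, then $C\otimes C'\to C\widehat\otimes C'$ is a quasi-isomorphism.*

*Proof.* The differentials have closed range, and $\widehat\otimes$ is exact on nuclear Fréchet spaces [Gr]. Let $H\subset C$ be a space of cocycles representing the cohomology, so that $Q=C/H$ is acyclic. The complex $C'$ is an extension of its shifted coboundaries by its cocycles. Both are Fréchet spaces with zero differential, so $Q\widehat\otimes C'$ is acyclic. Thus $H\otimes C'\to C\widehat\otimes C'$ is a quasi-isomorphism, as is $H\otimes C'\to C\otimes C'$. ∎

## 2. The D-brane category

### 2.1. Cohesive factorizations

We use a curved version of Block's cohesive modules [Bl].

**Definition 2.1.** A *curved module* on an open subset of $X$ is a $\mathbb Z_2$-graded sheaf of $\mathcal A$-modules with an odd operator $\mathbf D$ that satisfies the Leibniz rule for $\bar\partial$ and $\mathbf D^2=W$. It is a *cohesive factorization* if its underlying module is $\mathcal A\otimes_{C^\infty}E$ for a smooth $\mathbb Z_2$-graded vector bundle $E$ of finite rank.

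The $\mathcal A$-linear maps between two curved modules form a complex of sheaves $\mathcal Hom$. A holomorphic factorization $(F,D)$ is cohesive, with $\mathbf D=\bar\partial+D$. An $\mathcal O$-module $N$ killed by $W$ gives the curved module $N_{\mathcal A}$.

**Definition 2.2.** A *brane* is a cohesive factorization on a neighbourhood of $Z$ that is locally homotopy equivalent to a holomorphic factorization. Branes form the dg-category $\mathcal B(X,W)$, whose morphisms are the germs along $Z$ of sections of $\mathcal Hom$.

For holomorphic factorizations $F,F'$, the Dolbeault lemma and Lemma 1.1 give quasi-isomorphisms
$$\mathcal Hom_{\mathcal O}(F,F')\to\mathcal Hom(F,F'),\qquad \mathcal Hom_{\mathcal O}(F,N)\to\mathcal Hom(F,N_{\mathcal A}).\tag{2.1}$$
The first is also a quasi-isomorphism on sections over a polydisc. Closed morphisms are thus locally homotopic to holomorphic ones, so cones of morphisms of branes are branes.

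Differentiating $D^2=W$ gives $[D,\partial_iD]=\partial_iW$. Hence branes are locally contractible off $Z$. For branes $E,F$, the cohomology of $\mathcal Hom(E,F)$ is therefore coherent and supported on $Z$. By Lemma 1.2, $\mathcal B$ is proper, and its morphism spaces can be computed on any neighbourhood of $Z$ where the branes are defined. In particular, $\mathrm{DF}(X,W)\to\mathcal B$ is a quasi-isomorphism on morphism complexes.

### 2.2. Duality

For $\sigma\in\mathrm{HHom}(E,E)$, put $\mathrm{Tr}_E(\sigma)=\int\Omega\wedge\mathrm{str}\,\sigma$, using a compactly supported representative. The following is Theorem B of [DL], extended to branes by the same method.

**Proposition 2.3.** *The pairing $\mathrm{HHom}(F,E)\times\mathrm{HHom}(E,F)\to\mathbb C$ given by $(f,g)\mapsto\mathrm{Tr}_E(fg)$ is non-degenerate.*

*Proof.* Fix a neighbourhood $U$ of $Z$ on which both branes are defined. The integral pairing identifies the dual of the Fréchet complex $\Gamma(U,\mathcal Hom(E,F))$ with the complex of compactly supported $(0,*)$-currents valued in $Hom(F,E)$. The differential has closed range because the cohomology is finite-dimensional. The two cohomologies are therefore dual [Se].

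The inclusion of smooth forms into currents is a quasi-isomorphism of these twisted sheaf complexes. This statement is local and homotopy invariant. For holomorphic factorizations it follows from the Dolbeault lemmas for forms and currents, together with Lemma 1.1. Now apply Lemma 1.2. ∎

**Corollary 2.4.** *A brane $E$ is a homotopy direct summand of a brane $Q$ in each of the following cases:*

1. *There is a closed even $g:E\to Q$ such that $\sigma\mapsto g\sigma$ is injective on $\mathrm{HHom}(E,E)$.*
2. *There is a closed even $f:Q\to E$ such that $\sigma\mapsto\sigma f$ is injective on $\mathrm{HHom}(E,E)$.*

*Proof.* In case (1), suppose that $\mathrm{Tr}_E(f'g\sigma)=0$ for all $f'\in\mathrm{HHom}(Q,E)$. Then $g\sigma=0$, so $\sigma=0$. The subspace of all products $f'g$ thus has zero orthogonal, and hence contains the identity. Taking the even part of $f'$ gives a retraction. In case (2), argue with $\mathrm{Tr}_E(\sigma fg')$. ∎

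### 2.3. Branes associated to coherent sheaves

Let $M$ be a coherent sheaf near $Z$ with $WM=0$. A *stabilization* of $M$ consists of:

- a finite resolution $(P_\bullet,d_0)\to C^\infty\otimes_{\mathcal O}M$ by smooth vector bundles;
- a cohesive factorization structure $\mathbf D=d_0+\mathbf D'$ on $P=\bigoplus P_i$, where $\mathbf D'$ does not lower the index $i$ and the augmentation $\epsilon:P\to M_{\mathcal A}$ is closed.

The construction below combines those of [Bl] and [Ei].

**Proposition 2.5.** *A stabilization exists near $Z$. Every stabilization $P$ is a brane, and*
$$\epsilon_*:\mathrm{Hom}(E,P)\to\mathrm{Hom}(E,M_{\mathcal A})$$
*is a quasi-isomorphism for every cohesive factorization $E$, on any open set where both are defined.*

*Proof.* By flatness, $C^\infty\otimes M$ has local finite free resolutions of length at most $d$. Near the compact set $Z$ it is generated by finitely many smooth sections. Taking kernels repeatedly and using Schanuel's lemma gives $P_\bullet$, as in [AH].

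Let $C$ be the augmented resolution tensored with $\mathcal A$, with $M_{\mathcal A}$ in index $-1$. The complex of $\mathcal A$-linear maps $P\to C$ with differential $[d_0,-]$ is exact, since taking sections is exact on $C^\infty$-modules.

Start with $\mathbf D=d_0+\nabla$ on $C$. Here $\nabla$ is $\bar\partial$ on $M_{\mathcal A}$ and an arbitrary $(0,1)$-connection on each $P_i$, with the usual signs. The defect $R=\mathbf D^2-W$ is $\mathcal A$-linear, vanishes on $M_{\mathcal A}$ and commutes with $\mathbf D$. Let $R_s$ be its lowest component, raising the index by $s\ge-1$.

Since $[d_0,R_s]=0$, we have $R_s=-[d_0,B]$ for an odd map $B:P\to C$ raising the index by $s+1\ge0$. After replacing $\mathbf D$ by $\mathbf D+B$, the defect raises the index by at least $s+1$. Finitely many steps make it zero.

For any stabilization, the cone of $\epsilon_*$ is $\mathrm{Hom}(E,C)$ up to shift. It is acyclic by Lemma 1.1. By the Yoneda lemma, two stabilizations on the same open set are then homotopy equivalent. Near any point, the construction can be carried out with $\mathcal O$ in place of $\mathcal A$, starting from a holomorphic free resolution. This gives a holomorphic stabilization, so $P$ is a brane. ∎

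We denote a stabilization of $M$ by $M^{\mathrm{st}}$.

For $x\in Z$, discarding forms of positive degree and evaluating at $x$ defines a dg-functor $E\mapsto E_x$ from $\mathcal B$ to complexes.

**Lemma 2.6.** *Let $T\subset Z$ be a reduced closed analytic subset. The fibre of $\mathcal O_T^{\mathrm{st}}$ at $x\in Z$ is acyclic if $x\notin T$. It is not acyclic if $x$ is a smooth point of $T$.*

*Proof.* Off $T$, the zero factorization is a stabilization. Near a smooth point, write $T=\{z_1=\dots=z_c=0\}$. Since $W|_T=0$ and $dW(x)=0$, we have $W=\sum z_iw_i$ with $w_i(x)=0$. The Koszul factorization defined by the $z_i$ and $w_i$ is a local stabilization whose differential vanishes at $x$. ∎

## 3. The diagonal brane and the closed-open map

Consider the LG pair $Y=X\times X$ with potential $V(x,y)=W(x)-W(y)$. Its critical set is $Z\times Z$. Put $\mathcal B_Y=\mathcal B(Y,V)$ and $\Delta=\mathcal O_\Delta^{\mathrm{st}}$.

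Let $\mathcal A_\Delta$ be the Dolbeault sheaf of the diagonal, regarded as a curved module on $Y$. Both $(\mathcal O_\Delta)_{\mathcal A}$ and $\mathcal A_\Delta$ resolve $\mathcal O_\Delta$. Proposition 2.5, the argument for (2.1) and Lemma 1.2 give a quasi-isomorphism
$$\mathrm{Hom}(Q,\Delta)\to\mathrm{Hom}(Q,\mathcal A_\Delta)\qquad(Q\in\mathcal B_Y).\tag{3.1}$$

### 3.1. Bulk states as endomorphisms of the diagonal

**Proposition 3.1.** *The Hochschild–Kostant–Rosenberg map induces an isomorphism $\mathrm{HPV}(X,W)\cong\mathrm{HHom}(\Delta,\Delta)$.*

*Proof.* Let $\mathfrak B_n$ be the sheaf of germs of holomorphic functions on $X^{n+2}$ along the small diagonal. It is an $\mathcal O_Y$-module through the first and last variables. With the bar differential $b$, these sheaves resolve $\mathcal O_\Delta$; a contraction is $f\mapsto1\otimes f$. Define $s:\mathfrak B_n\to\mathfrak B_{n+1}$ by
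$$(sf)(x_0,\dots,x_{n+2})=\sum_{i=1}^{n+1}(-1)^{i-1}W(x_i)\,f(x_0,\dots,\widehat{x_i},\dots,x_{n+2}).$$
Then $s^2=0$ and $bs+sb=V$. The map
$$\kappa:\mathfrak B_n\to\Omega^n_X,\qquad \kappa(f)=\tfrac1{n!}\,(d_{x_1}\cdots d_{x_n}f)|_X,$$
satisfies $\kappa b=0$ and $\kappa s=\partial W\wedge\kappa$.

Let $P_\bullet$ be the resolution underlying $\Delta$. Its augmentation lifts to a closed even map $\phi:\Delta\to\prod_n(\mathfrak B_n)_{\mathcal A}$ that does not lower the index. To construct it, start with the identity in index $-1$ of the augmented complexes. The lowest component of the failure to be closed is a cocycle in the exact complex of maps from $P_\bullet$ to the augmented bar resolution. Correct it as in Proposition 2.5 and repeat. The corrections converge in the product.

Composing with $\kappa$ and restricting forms to the diagonal gives a closed map
$$\psi:\Delta|_X\to\big(\mathcal A_X\otimes\Omega_X^\bullet,\ \bar\partial+\partial W\wedge\big).$$
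Its index-preserving part is locally a homotopy equivalence from $(P_\bullet|_X,d_0)$ to $(\Omega_X^\bullet,0)$, both tensored with $\mathcal A_X$. Indeed, comparison maps between resolutions are unique up to homotopy. We may therefore replace $P_\bullet$ by the Koszul resolution of the diagonal and the comparison map by antisymmetrization. The composite with $\kappa$ then sends the Koszul generator $e_I$ to $dz_I$.

By Lemma 1.1, applied to the cone, the dual of $\psi$ is a quasi-isomorphism of sheaf complexes. Its target is $\mathcal Hom(\Delta,\mathcal A_\Delta)$. Its source is the sheaf of polyvector-valued forms, with differential $\delta_W$ after rescaling each $\wedge^jTX$ by a constant. Lemma 1.2 and (3.1) finish the proof. ∎

### 3.2. The closed-open map

For a full subcategory $\mathcal C\subset\mathcal B$, consider the functor
$$j:\mathcal C\otimes\mathcal C^{\mathrm{op}}\to\mathcal B_Y,\qquad (E,F)\mapsto E\boxtimes F^\vee .$$
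Smooth forms on a product are the completed tensor product of the forms on its factors. By Lemma 1.3, $j$ is a quasi-isomorphism on morphism complexes.

We have $\mathrm{Hom}(E\boxtimes F^\vee,\mathcal A_\Delta)=\mathrm{Hom}(E,F)$. Thus (3.1) identifies the restricted module $j^*h_\Delta$ with the diagonal bimodule of $\mathcal C$.

**Definition 3.2.** The *closed-open map* is the composite
$$\mathrm{CO}_{\mathcal C}:\ \mathrm{HPV}(X,W)\cong\mathrm{HHom}(\Delta,\Delta)\xrightarrow{\ j^*\ }\mathrm{HH}^*(\mathcal C).$$

Write $\langle\mathcal C\boxtimes\mathcal C^\vee\rangle\subset\mathrm D(\mathcal B_Y)$ for the thick subcategory generated by the image of $j$.

**Proposition 3.3.** *The following are equivalent:*

1. *$\mathrm{CO}_{\mathcal C}$ is bijective.*
2. *$\mathrm{CO}_{\mathcal C}$ is injective.*
3. *$h_\Delta\in\langle\mathcal C\boxtimes\mathcal C^\vee\rangle$.*

*Proof.* By the Yoneda lemma, $j^*$ is bijective on morphisms whose source is $h_{E\boxtimes F^\vee}$ with $E,F\in\mathcal C$. The same then holds for any source in $\langle\mathcal C\boxtimes\mathcal C^\vee\rangle$. So (3) implies (1), which implies (2).

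Assume (2) and put $N=j^*h_\Delta$. Choose a semifree resolution $K\to N$. It is the directed union of its finitely generated semifree submodules $K_\alpha$.

By properness, $N$ is quasi-isomorphic to its double linear dual, and $\mathrm{Hom}(K,N^{\vee\vee})=(K\otimes N^\vee)^\vee$. Here the tensor product is taken over $\mathcal C\otimes\mathcal C^{\mathrm{op}}$. Tensor products and cohomology commute with directed unions, so
$$\mathrm{HH}^*(\mathcal C)=\varprojlim_\alpha\,\mathrm{HHom}(K_\alpha,N).$$
Since $\mathrm{HHom}(\Delta,\Delta)$ is finite-dimensional, it injects into $\mathrm{HHom}(K_\alpha,N)$ for a single $\alpha$.

By the first paragraph, $K_\alpha\cong j^*h_Q$ for a brane $Q$ built from objects $E\boxtimes F^\vee$ by finitely many shifts and cones. The map $K_\alpha\to N$ comes from a morphism $f:Q\to\Delta$. Thus $\sigma\mapsto\sigma f$ is injective on $\mathrm{HHom}(\Delta,\Delta)$. Corollary 2.4, applied to $(Y,V)$, shows that $\Delta$ is a summand of $Q$. ∎

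### 3.3. The diagonal over a Moishezon critical locus

Let $J\subset\mathcal O_X$ be the ideal of $Z$. We regard $J^k$ and $\mathcal O_X/J^k$ as sheaves on the diagonal of $Y$. The next lemma replaces the algebraic support arguments of [Or, Pr].

**Lemma 3.4.** *For large $k$, the brane $\Delta$ is a homotopy direct summand of $(\mathcal O_X/J^k)^{\mathrm{st}}$.*

*Proof.* Put $\mathcal K_k=\mathcal Hom(\Delta,(J^k)_{\mathcal A})$. By (2.1), these complexes are locally and compatibly quasi-isomorphic to $J^kK$. Here $K$ is a complex of finite free $\mathcal O_X$-modules that is exact off $Z$; let $\partial$ be its differential.

At any point of $Z$, a power of $J$ kills the cohomology of $K$. The Artin–Rees lemma gives constants $c,c'$ such that, for large $l$,
$$J^lK\cap\ker\partial\ \subset\ J^{l-c}\ker\partial\ \subset\ \partial(J^{l-c-c'}K).$$
By coherence and compactness, for every $k$ there is therefore an $l>k$ such that $\mathcal K_l\to\mathcal K_k$ vanishes on cohomology sheaves. By Lemma 1.2(2), the map $\mathcal K_k\to\mathcal K_0$ vanishes on global cohomology for large $k$.

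The long exact sequence and Proposition 2.5 now show that
$$\mathrm{HHom}(\Delta,\Delta)\to\mathrm{HHom}\big(\Delta,(\mathcal O_X/J^k)^{\mathrm{st}}\big)$$
is injective. Apply Corollary 2.4. ∎

**Proposition 3.5.** *If $Z$ is Moishezon, then $h_\Delta\in\langle\mathcal B\boxtimes\mathcal B^\vee\rangle$.*

*Proof.* A bounded complex $N$ of $\mathcal O_{Z\times Z}$-modules gives a curved module $N_{\mathcal A}$ on $Y$. By flatness and Lemma 1.1, the assignment $N\mapsto\mathrm{Hom}(-,N_{\mathcal A})$ defines an exact functor from the bounded derived category of such modules to $\mathrm D(\mathcal B_Y)$. Let $\mathcal S$ be the preimage of $\langle\mathcal B\boxtimes\mathcal B^\vee\rangle$. It is a thick subcategory.

For coherent sheaves $M_1,M_2$ on $Z$, we have $M_1\boxtimes M_2\in\mathcal S$. Indeed, the external product of local free resolutions of $M_1$ and $M_2$ resolves $M_1\boxtimes M_2$. The external product of their stabilizations, for $W$ and $-W$ respectively, is therefore a stabilization of $M_1\boxtimes M_2$.

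We claim that $\mathcal S$ contains every coherent sheaf $M$ supported on a product $T_1\times T_2$ of closed analytic subsets of $Z$. We argue by induction on $\dim T_1+\dim T_2$.

A coherent sheaf supported on a finite union of such products has a finite filtration by coherent sheaves on the individual reduced products. We may thus assume that the $T_i$ are reduced and irreducible, and that $M$ is an $\mathcal O_{T_1\times T_2}$-module.

Subspaces of Moishezon spaces are Moishezon, and an irreducible Moishezon space has a smooth projective modification [Mo]. Choose such modifications $\pi_i:T_i'\to T_i$, which are isomorphisms outside proper analytic subsets $S_i\subset T_i$. Choose ample line bundles $L_i$ on $T_i'$, and put $\pi=\pi_1\times\pi_2$. Consider the maps
$$\pi_{1*}L_1^a\boxtimes\pi_{2*}L_2^a\to R\pi_*(L_1^a\boxtimes L_2^a),\qquad M\to R\pi_*\pi^*M .$$
By Grauert's theorem their cones have bounded coherent cohomology. This cohomology is supported on $(S_1\times T_2)\cup(T_1\times S_2)$, so both cones lie in $\mathcal S$ by induction. In particular, $R\pi_*(L_1^a\boxtimes L_2^a)\in\mathcal S$ for all $a\in\mathbb Z$.

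On the smooth projective variety $T_1'\times T_2'$, the sheaf $\pi^*M$ has a resolution by finite sums of powers of $L_1\boxtimes L_2$. In the derived category it is a direct summand of a sufficiently long truncation of that resolution. Hence $R\pi_*\pi^*M\in\mathcal S$, and so $M\in\mathcal S$. This proves the claim.

Finally, $\mathcal O_X/J^k$ is filtered by coherent sheaves on $Z\times Z$. Lemma 3.4 completes the proof. ∎

## 4. Fibres of branes and meromorphic functions

Fix an irreducible closed analytic subset $T\subset Z$ and a resolution of singularities $\widetilde T\to T$. The two spaces have the same meromorphic functions. For $x\in\widetilde T$, we write $G_x$ for the fibre at the image of $x$.

Fix also a brane $G$, and let $H$ be a minimal $A_\infty$-model of $\mathrm{End}(G)$. It is finite-dimensional. We use the following standard facts [Ke, Sei]:

- Quasi-equivalences have $A_\infty$ quasi-inverses.
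- Homotopy transfer gives minimal models of modules.
- Two dg-modules over $\mathrm{End}(G)$ are isomorphic in the derived category exactly when their minimal $H$-modules are $A_\infty$-isomorphic.

### 4.1. Meromorphic families of minimal modules

**Lemma 4.1.** *There are a finite-dimensional $\mathbb Z_2$-graded space $M$ and a finite cover of $\widetilde T$ by connected open sets $O$ with the following property. For $x$ outside a proper analytic subset $\Sigma_O\subset O$, the module $G_x$ has a minimal model $(M,\mu(x))$. Its structure constants are meromorphic on $O$ and holomorphic off $\Sigma_O$.*

*Proof.* Compute $\mathrm{End}(G)$ on a fixed neighbourhood of $Z$. Let $U$ be a polydisc in this neighbourhood on which $G$ is homotopy equivalent to a free holomorphic factorization $(F,D)$. Let $\mathcal D$ be the dg-category of cohesive factorizations on $U$ with the two objects $G|_U$ and $F$.

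By (2.1), the algebra $\mathrm{End}_{\mathcal O(U)}(F)$ includes into $\mathcal D$ as a quasi-equivalence. Composing $H\to\mathrm{End}(G)\to\mathcal D$ with a quasi-inverse gives an $A_\infty$-morphism $H\to\mathrm{End}_{\mathcal O(U)}(F)$. Evaluation at any $x\in U\cap Z$ is a dg-functor on all of $\mathcal D$. The resulting $H$-module $F_x$ is therefore quasi-isomorphic to $G_x$. Its structure constants are holomorphic in $x$.

Let $O\subset\widetilde T$ be a connected open set mapping to $U$. Over the fraction field of $\mathcal O(O)$, choose a contraction of the complex $(F,D)$ onto its cohomology, and a homogeneous basis of that cohomology. Let $\Sigma_O$ be the zero set of a common denominator of the matrices involved.

Each homotopy transfer formula is a finite sum of composites of these matrices and the structure maps. This gives $\mu(x)$. The graded dimension of the cohomology agrees on overlapping charts, so it is the same on all charts of the connected manifold $\widetilde T$. ∎

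An $H$-module structure on $M$ is a differential on the bar comodule $\bigoplus_{i\ge0}H[1]^{\otimes i}\otimes M$. It restricts to an endomorphism $\mu_k$ of the finite-dimensional subcomodule
$$M_k=\bigoplus_{i\le k}H[1]^{\otimes i}\otimes M .$$
Let $\Gamma_k$ be the group of even comodule automorphisms of $M_k$. It is the group of units of a finite-dimensional algebra, hence a connected algebraic group. It acts on $\mathrm{End}_{\mathbb C}(M_k)$ by conjugation.

**Lemma 4.2.** *Two minimal structures $\mu,\mu'$ on $M$ are $A_\infty$-isomorphic if and only if $\mu_k$ and $\mu_k'$ are $\Gamma_k$-conjugate for every $k$.*

*Proof.* One direction is restriction. For the other, let $I_k$ be the space of even comodule maps intertwining $\mu_k$ and $\mu_k'$. These form an inverse system of finite-dimensional spaces. Their images in $I_0\subset\mathrm{End}(M)$ stabilize, and every element of the stable image lifts to $\varprojlim I_k$. By assumption the stable image contains an invertible element. Any lift of it is an $A_\infty$-isomorphism. ∎

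### 4.2. Proof of Theorem C

*Proof.* (1) For a chart $O$, let $R_k\subset\mathrm{End}_{\mathbb C}(M_k)$ be the Zariski closure of $\Gamma_k\cdot\mu_k(O\setminus\Sigma_O)$. It is irreducible, being the closure of a holomorphic image of a connected manifold. By the identity theorem, it is unchanged if $O\setminus\Sigma_O$ is replaced by a non-empty open subset. The structures from overlapping charts are conjugate, so $R_k$ does not depend on the chart.

By Rosenlicht's theorem [Ro], $R_k$ has a dense invariant open subset $R_k^\circ$ whose orbits are separated by finitely many invariant regular functions $r_{k,i}$. The complement of $R_k^\circ$ is closed and invariant. Hence the points $x\in O\setminus\Sigma_O$ with $\mu_k(x)\notin R_k^\circ$ form a proper analytic subset.

Choose $x$ outside this subset. Write $r_{k,i}$ as a quotient of polynomials whose denominator does not vanish at $\mu_k(x)$. This shows that $r_{k,i}\circ\mu_k$ is meromorphic on $O$. By invariance, these functions agree on overlaps. They define global meromorphic functions $\varphi_{k,i}$ on $\widetilde T$.

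Remove the exceptional set of $\widetilde T\to T$, the sets $\Sigma_O$, and the points with $\mu_k(x)\notin R_k^\circ$ for some $k$. Their union is a null set. If all the $\varphi_{k,i}$ agree at two remaining points $x,y$, then $\mu_k(x)$ and $\mu_k(y)$ are conjugate for every $k$. Lemma 4.2 gives $G_x\simeq G_y$.

(2) Let $I\subset\mathcal O_T$ be the coherent ideal of denominators of $\varphi$, and put $G=I^{\mathrm{st}}\oplus\mathcal O_T^{\mathrm{st}}$. By Proposition 2.5, the maps $1,\varphi:I\to\mathcal O_T$ lift to morphisms $s_0,s_1:I^{\mathrm{st}}\to\mathcal O_T^{\mathrm{st}}$.

Let $x$ be a smooth point of $T$ at which $\varphi$ is holomorphic. Near $x$, the same proposition shows that $s_0$ is a homotopy equivalence and that $s_1$ is homotopic to $\tilde\varphi s_0$, where $\tilde\varphi$ is a local extension of $\varphi$. Thus $s_1s_0^{-1}$ acts as the scalar $\varphi(x)$ on the cohomology of the fibre of $\mathcal O_T^{\mathrm{st}}$. This cohomology is non-zero by Lemma 2.6. Hence the module $G_x$ determines $\varphi(x)$. ∎

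**Corollary 4.3.** *If a single brane $G$ split-generates $\mathcal B$, then $Z$ is Moishezon.*

*Proof.* Restriction from left $\mathcal B$-modules to left $\mathrm{End}(G)$-modules is then an equivalence of derived categories [Ke]. So $G_x\simeq G_y$ implies that $E_x$ and $E_y$ have isomorphic cohomology for every brane $E$. Taking $E=\mathcal O_{\{x\}}^{\mathrm{st}}$ and using Lemma 2.6, we obtain $x=y$.

Let $T$ be an irreducible component of $Z$. By Theorem C(1), countably many meromorphic functions $\varphi_\nu$ separate the points of $T$ outside a null set $N$, which we may take to contain their poles. Let $r$ be the largest number of these functions with generically independent differentials. Choose $r$ such functions, and a polydisc in $T$ on which they are the first $r$ coordinates.

By maximality of $r$, every $\varphi_\nu$ has zero derivative in the remaining coordinates. Suppose that $r<\dim T$. By Fubini's theorem, some slice on which the first $r$ coordinates are constant meets $N$ in a null set of that slice. Every $\varphi_\nu$ is constant on this slice away from its poles. This contradicts separation of points.

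Thus $r=\dim T$. Functions with independent differentials are algebraically independent, so $T$ is Moishezon. ∎

## 5. Reconstruction of the bulk sector

### 5.1. Proof of Theorem A

*Proof.* By Proposition 3.3, each of (b) and (c) is equivalent to
$$h_\Delta\in\langle\mathcal B\boxtimes\mathcal B^\vee\rangle.\tag{5.1}$$
By Proposition 3.5, (a) implies (5.1). Applying $j^*$ to (5.1) shows that the diagonal bimodule is perfect. Since $\mathcal B$ is always proper, (5.1) implies (d).

Assume (d). The diagonal bimodule lies in the thick subcategory generated by finitely many bimodules
$$(E,F)\mapsto\mathrm{Hom}(E,E_i)\otimes\mathrm{Hom}(F_i,F).$$
Fix $F$. Each $\mathrm{HHom}(F_i,F)$ is finite-dimensional, so $h_F\in\langle\bigoplus_iE_i\rangle$. This proves (e). Finally, (e) implies (a) by Corollary 4.3. ∎

### 5.2. Proof of Theorem B

*Proof.* By Proposition 3.3, both injectivity and bijectivity of $\mathrm{CO}_{\mathcal C}$ are equivalent to $h_\Delta\in\langle\mathcal C\boxtimes\mathcal C^\vee\rangle$.

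If this holds, the objects $E_i$ in the preceding proof can be chosen in $\mathcal C$. Their sum split-generates $\mathcal B$, and $Z$ is Moishezon by Corollary 4.3.

Conversely, if $\mathcal C$ split-generates $\mathcal B$, then $\langle\mathcal C\boxtimes\mathcal C^\vee\rangle=\langle\mathcal B\boxtimes\mathcal B^\vee\rangle$. When $Z$ is Moishezon, this subcategory contains $h_\Delta$ by Proposition 3.5. ∎

## References

[Ab] M. Abouzaid, *A geometric criterion for generating the Fukaya category*, Publ. Math. IHÉS 112 (2010).

[An] P. Antweiler, *Continuous Hochschild cohomology and formality*, arXiv:2512.21090.

[AH] M. F. Atiyah, F. Hirzebruch, *Analytic cycles on complex manifolds*, Topology 1 (1962).

[BDLT] E. M. Babalic, D. Doryn, C. I. Lazaroiu, M. Tavakol, *Differential models for B-type open-closed topological Landau-Ginzburg theories*, Commun. Math. Phys. 361 (2018).

[Bl] J. Block, *Duality and equivalence of module categories in noncommutative geometry I*, arXiv:math/0509284.

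[BV] A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. 3 (2003).

[Co] K. Costello, *Topological conformal field theories and Calabi-Yau categories*, Adv. Math. 210 (2007).

[DL] D. Doryn, C. I. Lazaroiu, *Non-degeneracy of cohomological traces for general Landau-Ginzburg models*, arXiv preprint (2018).

[Dy] T. Dyckerhoff, *Compact generators in categories of matrix factorizations*, Duke Math. J. 159 (2011).

[Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).

[Gr] A. Grothendieck, *Produits tensoriels topologiques et espaces nucléaires*, Mem. Amer. Math. Soc. 16 (1955).

[KR] A. Kapustin, L. Rozansky, *On the relation between open and closed topological strings*, Commun. Math. Phys. 252 (2004).

[Ke] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994); *Introduction to A-infinity algebras and modules*, Homology Homotopy Appl. 3 (2001).

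[LP] K. H. Lin, D. Pomerleano, *Global matrix factorizations*, Math. Res. Lett. 20 (2013).

[Ma] B. Malgrange, *Ideals of differentiable functions*, Oxford University Press, 1966.

[Mo] B. G. Moishezon, *On n-dimensional compact varieties with n algebraically independent meromorphic functions I–III*, Amer. Math. Soc. Transl. (2) 63 (1967).

[Or] D. Orlov, *Formal completions and idempotent completions of triangulated categories of singularities*, Adv. Math. 226 (2011).

[Pr] A. Preygel, *Thom-Sebastiani and duality for matrix factorizations*, arXiv:1101.5834.

[Ro] M. Rosenlicht, *A remark on quotient spaces*, An. Acad. Brasil. Ci. 35 (1963).

[Sei] P. Seidel, *Fukaya categories and Picard-Lefschetz theory*, European Mathematical Society, 2008, Chapter I.

[Se] J.-P. Serre, *Un théorème de dualité*, Comment. Math. Helv. 29 (1955).

[Te] C. Teleman, *Matrix factorisation of Morse-Bott functions*, arXiv:1611.07057.

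[TV] B. Toën, M. Vaquié, *Algébrisation des variétés analytiques complexes et catégories dérivées*, Math. Ann. 342 (2008).
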